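\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\dconv}{\xrightarrow{\mathcal D}}

\title{The exact range of block lengths for Gini's mean difference\\
of local means in heteroscedastic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
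Gini's mean difference of block means yields a test for a constant trend in a heteroscedastic, strongly mixing time series. We determine the block lengths for which this statistic is asymptotically normal. Centred at its expectation, it satisfies a central limit theorem under the Doukhan--Massart--Rio condition whenever the length and the number of the blocks tend to infinity. For the Gaussian centring term used in the test, we prove a bound on the bias and show that its order is attained. If the errors have $p>2$ moments and mixing coefficients of order $k^{-a}$ with $a>p/(p-2)$, then the central limit theorem with blocks of length $n^s$ holds for all such errors if and only if $s>1/3$ and $s\ge (a+p)/(a(p-1))$. We also give a consistent test that is valid on this whole range and does not require fourth moments.
\end{abstract}

\section{Introduction}

Testing whether the mean of a time series is constant is a classical problem of change point analysis; see Cs\"org\H{o} and Horv\'ath \cite{CH}. When the errors are dependent and their variance changes over time, the null distribution of the usual statistics involves the unknown variance function. It is then often approximated by a bootstrap, as in Zhou \cite{Zhou} or Pe\v{s}ta and Wendler \cite{PW}. Schmidt \cite{Sch} proposed a test with a normal limit instead, adapting a statistic that Schmidt, Wornowizki, Fried and Dehling \cite{SWFD} had studied for changes in the variance. The model is
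\[
X_i=\mu(i/n)+\sigma(i/n)Y_i,\qquad i=1,\dots,n,
\]
where $(Y_i)$ is stationary and $\alpha$-mixing, and the hypothesis $\mathbb H$ states that $\mu$ is constant. One forms $b=\lfloor n/\ell\rfloor$ blocks $B_j=\{(j-1)\ell+1,\dots,j\ell\}$ with sample means $\hat\mu_j$ and considers
\[
U(n)=\frac1{b(b-1)}\sum_{1\le j\ne k\le b}|\hat\mu_j-\hat\mu_k| .
\]
The main result of \cite{Sch}, Theorem 2.5 there, states that under $\mathbb H$
\begin{equation}\label{eq:clt}
\sqrt b\,\Big(\frac{\sqrt\ell}{\kappa}\,U(n)-\theta\Big)\dconv\mathcal N(0,\psi^2),
\end{equation}
where $\kappa^2$ is the long run variance of $(Y_i)$, and $\theta$ and $\psi$ are explicit functionals of $\sigma$. It assumes $2+\delta$ moments with $0<\delta\le1$, mixing coefficients of order $k^{-\rho(2+\delta)(1+\delta)/\delta^2}$ with $\rho>1$, and $\ell=n^s$, where $s$ exceeds $1/(1+\delta\frac{\rho-1}{\rho+1})$ and a second threshold that is larger than $1/2$. The version with estimated parameters, Theorem 2.12 there, requires $4+2\delta$ moments. (Numbers and conditions quoted from \cite{Sch} refer to its arXiv version.)

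We find the exact conditions for \eqref{eq:clt}. The fluctuations of $U(n)$ around its expectation turn out to be normal for all block lengths, under the condition that Doukhan, Massart and Rio \cite{DMR94} introduced for the central limit theorem for partial sums. The validity of \eqref{eq:clt} is therefore a question about the bias, for which we prove matching upper and lower bounds. For errors with $p$ moments and mixing coefficients of order $k^{-a}$, the resulting necessary and sufficient condition is
\begin{equation}\label{eq:range}
s>\frac13\qquad\text{and}\qquad s\ge\frac{a+p}{a(p-1)} .
\end{equation}
This range is strictly larger than that of \cite{Sch} for all $\delta$ and $\rho$, and it covers slower mixing rates. Values $s\le 1/2$ cannot be reached by inserting a Berry--Esseen bound for the block means, since they require the bias to be of smaller order than $\ell^{-1/2}$. We obtain the order $\ell^{-1}$ without any smoothness or non-lattice assumption on the errors.

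Dehling, Giraudo and Schmidt \cite{DGS} study U-statistics of local sample moments with general kernels. Giraudo \cite{Gir} treats U-statistics of a fixed absolutely regular sequence under the condition of \cite{DMR94} for the linear part and an additional $\beta$-mixing rate. Our bound on the bias is closest to the rates in transport distances of Dedecker and Rio \cite{DR} and of Dedecker, Merlev\`ede and Rio \cite{DMR23}, who work with third and fourth order analogues of that condition; see Jirak \cite{Jir} for recent results under physical dependence. From these papers \cite{DR,DMR23} and from Rio \cite{Rio95,Rio09} we take the Lindeberg method with quantile truncation, the use of Zolotarev's distance, and auxiliary variables that match three moments and have a normal component. The approximation needed here must hold under the second order condition alone, with the right error in all intermediate cases, and we prove it in full.

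Section \ref{sec:main} states the results. Section \ref{sec:outline} explains the method and derives the main theorems from a few intermediate statements. The remaining proofs are in Appendix \ref{app:proofs}, and Appendix \ref{app:aux} lists what we use from the literature.

\section{Main results}\label{sec:main}

\subsection{Basic definitions and assumptions}

Let $(Y_i)$ be strictly stationary with mean zero and variance one. For $k\ge1$, let $\alpha(k)$ be the supremum of $|\Pb(A\cap A')-\Pb(A)\Pb(A')|$ over all $m$, all $A\in\sigma(Y_i:i\le m)$ and all $A'\in\sigma(Y_i:i\ge m+k)$. Put $\alpha(0)=1$. For a random variable $X$, write $Q_X(u)=\inf\{x\ge0:\Pb(|X|>x)\le u\}$. On $(0,1)$, define the non-increasing, right-continuous functions
\[
N(u)=\#\{k\ge0:\alpha(k)>u\},\qquad Q(u)=\max(1,Q_{Y_1}(u)),\qquad R(u)=N(u)Q(u).
\]
The condition of \cite{DMR94} reads
\begin{equation}\tag{A}\label{eq:A}
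\int_0^1N(u)Q^2(u)\,du<\infty .
\end{equation}
For independent errors it only asks for a finite variance, and by H\"older's inequality it follows from the assumptions (A1) and (A2) of \cite{Sch}. Under \eqref{eq:A}, the series $\kappa^2=\sum_{k\in\mathbb Z}\Cov(Y_1,Y_{1+|k|})$ converges absolutely. Throughout, we assume that $\kappa>0$, that $\sigma$ is Riemann integrable on $[0,1]$ with $\inf\sigma>0$, and that $\ell=\ell_n\to\infty$ and $b=\lfloor n/\ell\rfloor\to\infty$. Some results require $\sigma$ to have bounded variation, which holds for the piecewise Lipschitz functions of \cite{Sch}.

With independent standard normal variables $Z$ and $Z'$, let
\[
\theta=\sqrt{\frac2\pi}\int_0^1\!\!\int_0^1\sqrt{\sigma^2(x)+\sigma^2(y)}\,dx\,dy,\qquad
\psi^2=4\int_0^1\Var\Big(\int_0^1\E\big(|\sigma(x)Z-\sigma(y)Z'|\,\big|\,Z\big)\,dy\Big)dx>0 .
\]
All rates will be expressed through
\[
\eps_t(x)=\int_0^1N(u)Q^2(u)\min\Big(1,\frac{R(u)}{\sqrt x}\Big)^t\,du,\qquad x\ge1,\ t\ge0 .
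\]
Under \eqref{eq:A}, $\eps_t(x)\to0$ as $x\to\infty$ for each $t>0$. The letters $C$ and $c$ denote positive constants that may depend on the process, on $\sigma$ and on other fixed parameters, but not on the sample size or the block lengths.

For $2<p<\infty$ and $p/(p-2)<a<\infty$, let $\mathcal C(p,a)$ be the class of processes as above with $\E|Y_1|^p<\infty$ and $\alpha(k)=O(k^{-a})$. Its members satisfy \eqref{eq:A}. We put
\[
\beta=\frac{a(p-2)-p}{a+p}>0,\qquad\text{so that}\qquad\frac1{1+\beta}=\frac{a+p}{a(p-1)} .
\]

\subsection{Limit theory for the U-statistic}

The first theorem places no restriction on the block lengths.

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:A}. Then, under $\mathbb H$,
\[
\frac{\sqrt{b\ell}}{\kappa}\big(U(n)-\E U(n)\big)\dconv\mathcal N(0,\psi^2).
\]
\end{theorem}

Hence \eqref{eq:clt} holds if and only if $\sqrt\ell\,\E U(n)/\kappa-\theta=o(b^{-1/2})$.

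\begin{theorem}\label{thm:bias}
Assume \eqref{eq:A} and let $\sigma$ have bounded variation. Then, under $\mathbb H$,
\[
\Big|\frac{\sqrt\ell}{\kappa}\,\E U(n)-\theta\Big|\le C\Big(\eps_2(\ell)+\frac1b\Big).
\]
In particular, \eqref{eq:clt} holds whenever $\sqrt b\,\eps_2(\ell)\to0$.
\end{theorem}

Let $S$ and $S'$ be independent copies of $\ell^{-1/2}(Y_1+\dots+Y_\ell)$. If $\sigma\equiv1$, then $\theta=2/\sqrt\pi$, and Proposition \ref{prop:lin} below gives $\sqrt\ell\,\E U(n)=\E|S-S'|+O(1/b)$. The next result thus shows that the order $\eps_2(\ell)$ is attained for any prescribed profile of mixing rate and moments.

\begin{theorem}\label{thm:lower}
Let $N_0:(0,1)\to\{1,2,\dots\}$ and $Q_0:(0,1)\to[1,\infty)$ be measurable with $\int_0^1N_0Q_0^2<\infty$. There is a strictly stationary process with mean zero, variance one and $0<\kappa<\infty$ such that $\alpha(k)\le\Leb\{N_0>k\}$ for $k\ge1$, $\E|Y_1|^p<\infty$ whenever $Q_0\in L^p$, and, for all $\ell\ge1$,
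\[
\frac1\kappa\,\E|S-S'|\le\frac2{\sqrt\pi}-c\int_0^1N_0Q_0^2\min\Big(1,\frac{N_0^2Q_0^2}{\ell}\Big)du .
\]
If $N_0\equiv1$, the process is i.i.d.
\end{theorem}

Together, these three theorems determine the admissible block lengths, boundary cases included.

\begin{theorem}\label{thm:range}
Let $2<p<\infty$, $p/(p-2)<a<\infty$ and $\ell\asymp n^s$ with $0<s<1$. The convergence \eqref{eq:clt} holds under $\mathbb H$ for every process in $\mathcal C(p,a)$ and every $\sigma$ of bounded variation if and only if $s$ satisfies \eqref{eq:range}. Moreover, there is a single process in $\mathcal C(p,a)$ for which \eqref{eq:clt} fails, with $\sigma\equiv1$, for all other $s$.
\end{theorem}

The restriction $a>p/(p-2)$ is needed, since otherwise the long run variance can be infinite; see the end of Section \ref{sec:range}.

\begin{example}\label{ex:compare}
In the setting of \cite{Sch} we have $p=2+\delta$ and $a=\rho(2+\delta)(1+\delta)/\delta^2$, and
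\[
\frac1{1+\beta}=\frac1{1+\delta}+\frac{\delta^2}{\rho(1+\delta)^2}
<\frac1{1+\delta}+\frac{\delta}{\rho(1+\delta)}\le\frac1{1+\delta\frac{\rho-1}{\rho+1}} .
\]
Some particular cases are as follows.
\begin{center}
\begin{tabular}{cccc}
moments $p$ & order of $\alpha(k)$ & Theorem 2.5 of \cite{Sch} & Theorem \ref{thm:range}\\\hline
$3$ & $k^{-4}$ & not covered & $s\ge7/8$\\
$3$ & $k^{-12}$ & $s>3/4$ & $s\ge5/8$\\
$6$ & $k^{-9}$ & $s>5/6$ & $s>1/3$\\
$4$ & geometric & $s>1/2$ & $s>1/3$
\end{tabular}
\end{center}
If $\int_0^1N^3Q^4<\infty$, then $\eps_2(\ell)\le C/\ell$, and $b=o(\ell^2)$ suffices for \eqref{eq:clt}. By Theorem \ref{thm:lower} with $N_0=Q_0\equiv1$, this condition on the blocks cannot be relaxed, even for i.i.d.\ errors with moments of all orders.
\end{example}

\subsection{Estimation of nuisance parameters}

We estimate $\theta$ and $\psi$ exactly as in \cite{Sch}. Let $\hat\sigma_j^2=\ell^{-1}\sum_{i\in B_j}(X_i-\hat\mu_j)^2$ and
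\[
\bar\sigma=\frac1b\sum_{j=1}^b\hat\sigma_j,\qquad
\hat\theta=\frac{\sqrt{2/\pi}}{b(b-1)}\sum_{j\ne k}\sqrt{\hat\sigma_j^2+\hat\sigma_k^2},\qquad
\hat\psi=\Psi(\hat\sigma_1,\dots,\hat\sigma_b),
\]
where $\Psi\ge0$ is given by
\[
\Psi^2(x_1,\dots,x_b)=\frac4b\sum_{j=1}^b\Var\Big(\frac1{b-1}\sum_{k\ne j}\E\big(|x_jZ-x_kZ'|\,\big|\,Z\big)\Big).
\]
For $\kappa$ we use subsampling in the sense of Carlstein \cite{Car}. Form $\tb=\lfloor n/\tl\rfloor$ blocks of length $\tl$, and let $\tilde X_j$ be $\tl^{-1/2}$ times the sum of the observations in the $j$-th of them. For a fixed contrast $w=(w_1,\dots,w_D)$ with $\sum w_t=0$ and $\sum w_t^2=1$, put
\[
\hat\kappa_w=\sqrt{\frac\pi2}\,\frac1{\tb}\sum_{j=0}^{\tb-D}\Big|\sum_{t=1}^Dw_t\tilde X_{j+t}\Big|,\qquad
\hat\kappa=\hat\kappa_w/\bar\sigma .
\]
We consider two kinds of contrasts and attach an order $t(w)$ to each:
\begin{itemize}
\item contrasts without zero entries, with $t(w)=1$;
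\item the gapped contrast $w=(1,0,-1)/\sqrt2$, with $t(w)=2$.
\end{itemize}
The estimator of \cite{Sch}, with a fixed integer $c_0$, corresponds to a contrast of the first kind, proportional to $(-1,\dots,-1,2c_0,-1,\dots,-1)$. It contains $2c_0$ additional boundary terms. These contribute $O(1/\tb)$ in $L^1$ under $\mathbb H$ and do not affect any statement below.

\begin{proposition}\label{prop:est}
Assume \eqref{eq:A} and let $\sigma$ have bounded variation. Under $\mathbb H$, $\hat\psi\to\psi$ in probability, and
\begin{align}
\E|\hat\theta-\theta|+\E\Big|\bar\sigma-\int_0^1\sigma\Big|&\le C\big(\eps_2(\ell)+b^{-1}\big),\label{eq:est1}\\
\E\Big|\hat\kappa_w-\kappa\int_0^1\sigma\Big|&\le C\big(\eps_{t(w)}(\tl)+\tb^{-1/2}\big).\label{eq:est2}
\end{align}
\end{proposition}

\subsection{The asymptotic test}

The test rejects $\mathbb H$ for large values of
\[
\mathcal T_n=\frac{\sqrt b}{\hat\psi}\Big(\frac{\sqrt\ell}{\hat\kappa}\,U(n)-\hat\theta\Big),
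\]
which we set to $+\infty$ if a denominator vanishes.

\begin{theorem}\label{thm:test}
Assume \eqref{eq:A} and let $\sigma$ have bounded variation. Suppose that $\tl=o(\ell)$ and $\sqrt b\,\eps_{t(w)}(\tl)\to0$. Then $\mathcal T_n\dconv\mathcal N(0,1)$ under $\mathbb H$. If $\mu$ is c\`adl\`ag and not constant on $[0,1)$, then $\mathcal T_n\to\infty$ in probability.
\end{theorem}

\begin{remark}
With the gapped contrast, a suitable $\tl$ exists whenever $d_n=\sqrt b\,\eps_2(\ell)\to0$. Indeed, $x\eps_2(x)$ is non-decreasing, so $\tl=\lceil\ell\sqrt{d_n}\rceil$ will do. The test is thus available on the whole range \eqref{eq:range}.

In $\mathcal C(p,a)$, with $\ell\asymp n^s$ and $\tl\asymp n^q$, the assumptions on the block lengths hold if
\[
\frac{1-s}{\min(\beta,t(w))}<q<s ,
\]
by \eqref{eq:poly} below. For $t(w)=1$, Example \ref{ex:compare} shows that this contains Theorem 2.12 of \cite{Sch}, with $2+\delta$ moments in place of $4+2\delta$. We do not know whether the contrast of \cite{Sch} can also be used for $1/3<s\le1/2$. The necessity of \eqref{eq:range} is asserted only for \eqref{eq:clt}, not for $\mathcal T_n$.
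\end{remark}

\section{Outline and main ideas of the proofs}\label{sec:outline}

Under $\mathbb H$ we may take $\mu=0$. Put
\[
W_j=\ell^{-1/2}\sum_{i\in B_j}\sigma(i/n)Y_i,\qquad S_j=\ell^{-1/2}\sum_{i\in B_j}Y_i,\qquad\sigma_j=\sigma(j\ell/n),
\]
and let $\omega_j$ be the oscillation of $\sigma$ on $[(j-1)\ell/n,j\ell/n]$. The point $j\ell/n$ lies in $((j-1)/b,j/b]$. Let $\sigma^{(n)}$ be the step function that equals $\sigma_j$ on this interval. Then
\begin{equation}\label{eq:riemann}
\frac1b\sum_{j=1}^b\omega_j+\int_0^1|\sigma^{(n)}-\sigma|\ \text{ is $o(1)$, and is $O(1/b)$ if $\sigma$ has bounded variation.}
\end{equation}
By \eqref{eq:var} below,
\begin{equation}\label{eq:WS}
\|W_j\|_2\le C,\qquad\|W_j-\sigma_jS_j\|_2\le C\omega_j .
\end{equation}

\subsection{Linearisation}

For a distribution function $F$ with finite mean, let $g_F(x)=\int|x-y|\,dF(y)$ and $\G(F)=\int g_F\,dF$. We write $\G(X)$ for $\G$ of the law of $X$. Since $\G(F)=2\int F(1-F)\,dx$ and $g_F'=2F-1$ almost everywhere, we have
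\begin{equation}\label{eq:energy}
\G(F)=\G(F_0)+2\int g_{F_0}\,d(F-F_0)-2\int(F-F_0)^2\,dx .
\end{equation}
This is the familiar relation between the energy distance and Cram\'er's distance \cite{SR}. We use it twice, once for the fluctuations and once for the bias. For the fluctuations it shows that the degenerate part of $U(n)$ has a fixed sign and that its mean involves only covariances of pairs of blocks. No coupling with independent blocks is needed.

\begin{proposition}\label{prop:lin}
Assume \eqref{eq:A} and $\mathbb H$. Let $\bar F$ be the average of the distribution functions of $W_1,\dots,W_b$. Then
\[
\E\Big|\sqrt\ell\,U(n)-\G(\bar F)-\frac2b\sum_{j=1}^b\big(g_{\bar F}(W_j)-\E g_{\bar F}(W_j)\big)\Big|\le\frac Cb .
\]
\end{proposition}

Theorem \ref{thm:clt} then reduces to a central limit theorem for the linear term, which is proved in Appendix \ref{app:clt}.

\subsection{Approximation of the block sums}

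For two laws with equal means and finite variances, Zolotarev's distance is
\[
\zeta(F,F_0)=\sup\Big\{\Big|\int f\,d(F-F_0)\Big|:\ f\in C^2,\ \|f''\|_\infty\le1\Big\}.
\]
The kernel $|x-y|$ is not smooth. Nevertheless, $\G$ is controlled by this smooth distance as soon as one of the two laws has a bounded density.

\begin{lemma}\label{lem:gini}
If $F_0$ has a continuous density bounded by $K$, then $|\G(F)-\G(F_0)|\le132K\,\zeta(F,F_0)$.
\end{lemma}

Because of its skewness, a normalised block sum is in general at $\zeta$-distance at least of order $\ell^{-1/2}$ from the normal law. We therefore compare it with a sum of independent variables that reproduces the skewness and has a normal component. This is the main step.

\begin{proposition}\label{prop:approx}
Assume \eqref{eq:A} and fix non-zero reals $w_1,\dots,w_D$. For $\ell\ge1$, let $m=D\ell$, let $w(i)=w_t$ for $i\in B_t$, and let $\Sigma_k=\sum_{i\le k}w(i)Y_i$. There is a sum $H_m=G+\xi_1+\dots+\xi_m$ of independent centred variables, with $G$ normal and
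\[
\Var G=\sum_k\Var\xi_k=\frac{\kappa^2}2\sum_{i\le m}w(i)^2,\qquad\sum_k\E\xi_k^4\le Cm^2\eps_2(m),
\]
such that
\begin{enumerate}
\item[(i)] $\big|\E|\Sigma_m|-\E|H_m|\big|\le C\sqrt m\,\eps_1(m)$;
\item[(ii)] if $D=1$ and $w_1=1$, then $\zeta(\Sigma_m,H_m)\le Cm\,\eps_2(m)$.
\end{enumerate}
\end{proposition}

The skewness has no first order effect on an absolute moment, because $|x|$ is even.

\begin{lemma}\label{lem:even}
Let $H=G+\sum_k\xi_k$ be a finite sum of independent centred variables, with $G$ normal and $\Var G=\sum_k\Var\xi_k=v^2/2$, $v>0$. Then, with an absolute constant $C$,
\[
\big|\E|H|-v\sqrt{2/\pi}\big|\le Cv^{-3}\sum_k\E\xi_k^4 .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:bias}}

Let $J$ be uniform on $\{1,\dots,b\}$ and independent of everything else. We have $|\G(X)-\G(X')|\le2\E|X-X'|$. Hence Proposition \ref{prop:lin}, \eqref{eq:riemann} and \eqref{eq:WS} give
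\[
\sqrt\ell\,\E U(n)=\G(W_J)+O(1/b)=\G(\sigma_JS_1)+O(1/b).
\]
Let $H=H_\ell/\sqrt\ell$, with $H_\ell$ from Proposition \ref{prop:approx}(ii), and let $H'$ be an independent copy. Conditioning on $J$ and rescaling shows that $\zeta(\sigma_JS_1,\sigma_JH)\le C\eps_2(\ell)$. Owing to the normal component of $H$, the variable $\sigma_JH$ has a continuous density bounded by $C$. We apply Lemma \ref{lem:gini}, and then Lemma \ref{lem:even} to each $\sigma_jH-\sigma_kH'$, and obtain
\begin{equation}\label{eq:GS}
\G(\sigma_JS_1)=\frac1{b^2}\sum_{j,k}\E|\sigma_jH-\sigma_kH'|+O(\eps_2(\ell))
=\sqrt{\frac2\pi}\,\frac{\kappa}{b^2}\sum_{j,k}\sqrt{\sigma_j^2+\sigma_k^2}+O(\eps_2(\ell)).
\end{equation}
By \eqref{eq:riemann}, the last main term equals $\kappa\theta+O(1/b)$. The second assertion follows from Theorem \ref{thm:clt}. \qed

\subsection{Proof of Theorem \ref{thm:range}}\label{sec:range}

Let $\lambda=1/a+1/p$, so that $\beta\lambda=1-1/a-2/p$. In $\mathcal C(p,a)$ we have $N(u)\le Cu^{-1/a}$ and $Q(u)=\phi(u)u^{-1/p}$, where $\phi$ is bounded and $\phi(0+)=0$. Thus $\int_0^1NQ^2R^\gamma<\infty$ for $0\le\gamma<\beta$, and
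\begin{equation}\label{eq:poly}
\eps_t(x)=O(x^{-\gamma/2})\qquad\text{for }0\le\gamma<\min(\beta,t).
\end{equation}
If $\beta\ge2$, then \eqref{eq:range} means $s>1/3$, and \eqref{eq:poly} gives $\sqrt b\,\eps_2(\ell)\to0$. If $\beta<2$, then \eqref{eq:range} means $s\ge1/(1+\beta)$. Put $u_\ell=\ell^{-1/(2\lambda)}$ and substitute $u=u_\ell y$. Dominated convergence gives
\[
\eps_2(\ell)\le C\ell^{-\beta/2}\int_0^{1/u_\ell}\phi^2(u_\ell y)\,y^{\beta\lambda-1}\min(1,y^{-2\lambda})\,dy=o(\ell^{-\beta/2}).
\]
Since $\sqrt b\,\ell^{-\beta/2}\asymp n^{(1-s(1+\beta))/2}$ is bounded, again $\sqrt b\,\eps_2(\ell)\to0$. In both cases Theorem \ref{thm:bias} applies.

Conversely, take the process of Theorem \ref{thm:lower} with
\[
N_0(u)=\lceil u^{-1/a}\rceil,\qquad Q_0(u)=\max\big(1,\,u^{-1/p}(\log(e/u))^{-1/2}\big).
\]
It belongs to $\mathcal C(p,a)$, because $\Leb\{N_0>k\}=k^{-a}$ and $Q_0\in L^p$. The integral in Theorem \ref{thm:lower} is at least $1/\ell$. Restricting it to $[u_\ell/2,u_\ell]$ shows that it is also at least $c\,\ell^{-\beta/2}(\log(e\ell))^{-2}$. If $s\le1/3$ or $s<1/(1+\beta)$, it follows that for $\sigma\equiv1$
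\[
\limsup_{n\to\infty}\sqrt b\,\Big(\frac{\sqrt\ell}\kappa\,\E U(n)-\theta\Big)<0 .
\]
By Theorem \ref{thm:clt}, \eqref{eq:clt} fails. \qed

For $0<a\le p/(p-2)$, the same $N_0$ and $Q_0$ satisfy $\int N_0Q_0^2=\infty$. The construction in Appendix \ref{app:lower} then gives a process with $p$ moments, $\alpha(k)\le k^{-a}$ and $\kappa=\infty$.

\appendix

\section{Proofs}\label{app:proofs}

Condition \eqref{eq:A} is in force, except in Appendix \ref{app:lower}.

\subsection{Preliminary estimates}

The function $\eps_t(x)$ is non-increasing in $t$ and in $x$, while $x^{t/2}\eps_t(x)$ is non-decreasing in $x$. From $N,Q\ge1$ and Jensen's inequality we get
\begin{equation}\label{eq:eps}
x^{t/2}\eps_t(x)\ge1,\qquad\eps_t(x)\le\sqrt x\,\eps_{t+1}(x),\qquad\eps_1(x)^t\le C\eps_t(x)\quad(t\ge1).
\end{equation}
Summation under the integral sign gives
\begin{equation}\label{eq:sums}
\sum_{k\le m}\eps_3(k)\le Cm\,\eps_2(m),\qquad\sum_{k\le m}k^{-1/2}\eps_2(k)\le C\sqrt m\,\eps_1(m),
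\end{equation}
because $\sum_{k\le m}\min(1,R/\sqrt k)^3\le C\min(m,R^2)$ and $\sum_{k\le m}k^{-1/2}\min(1,R^2/k)\le C\min(\sqrt m,R)$.

If $A_i$ is a function of $Y_i$ and $Q_{A_i}\le Q_*$, then Rio's inequality \eqref{eq:rio} yields, for real $c_i$,
\begin{equation}\label{eq:var}
\Var\Big(\sum_ic_iA_i\Big)\le8\sum_ic_i^2\int_0^1NQ_*^2 .
\end{equation}

Next, put $\Gamma_j=(1+\sum_{i\in B_j}Y_i^2)^{1/2}$, so that $|S_j|+|W_j|\le C\Gamma_j$. For $d\ge2$, let $\tau_d=\int_0^{\alpha((d-1)\ell)}Q_{\Gamma_1}^2$. Subadditivity (Appendix \ref{app:aux}) gives $\int_0^vQ_{\Gamma_1}^2\le2\ell\int_0^vQ^2$. Therefore
\begin{equation}\label{eq:tau}
\sum_{d\ge2}\tau_d\le2\int_0^1Q^2\,\ell\,\#\{d\ge1:d\ell<N\}\,du\le2\int_0^1NQ^2\1_{\{N>\ell\}}\,du\le2\eps_2(\ell).
\end{equation}
Let $A$ be a function of the blocks $1,\dots,j$ with $|A|\le C\Gamma_j$, and let $A'$ be a function of block $j+d$ with $|A'|\le C\Gamma_{j+d}$, where $d\ge2$. Then
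\begin{equation}\label{eq:blockcov}
|\Cov(A,A')|\le C\tau_d,\qquad\int_{\mathbb R}\big|\Cov(\1_{\{A\le x\}},\1_{\{A'\le x\}})\big|\,dx\le C\tau_d .
\end{equation}
The first bound is \eqref{eq:rio}. In the second, the integrand is at most $\min\{\alpha((d-1)\ell),\Pb(|A|\ge|x|)\}$. The integral of this is $2\int_0^{\alpha((d-1)\ell)}Q_A$, and $Q_A\le CQ_{\Gamma_1}^2$ because $\Gamma_1\ge1$.

\subsection{The central limit theorem}\label{app:clt}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Let $\hat F$ be the empirical distribution function of $W_1,\dots,W_b$. Then $\sqrt\ell\,U(n)=\frac b{b-1}\G(\hat F)$ and $\E\G(\hat F)\le C$. By \eqref{eq:energy}, it suffices to bound
\[
\E\int(\hat F-\bar F)^2\,dx=\frac1{b^2}\sum_{j,k}\int\Cov(\1_{\{W_j\le x\}},\1_{\{W_k\le x\}})\,dx .
\]
Each term with $|j-k|\le1$ is at most $2\E|W_j|\le C$. By \eqref{eq:blockcov} and \eqref{eq:tau}, the other terms add up to at most $Cb$.
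\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Theorem \ref{thm:dmr}, $S_1$ converges to $\kappa Z$ in distribution and $\E S_1^2\to\kappa^2$. Hence the variables $S_1^2$ are uniformly integrable, and the convergence holds in the quadratic Wasserstein distance. Let
\[
g(x)=\int_0^1\E|x-\kappa\sigma(y)Z|\,dy .
\]
Both $g$ and $g_{\bar F}$ are $1$-Lipschitz, and $\|g_{\bar F}-g\|_\infty\to0$ by \eqref{eq:riemann} and \eqref{eq:WS}. The variables $A_j=g_{\bar F}(W_j)-g(\sigma_jS_j)$ thus satisfy $b^{-1}\sum_j\E A_j^2\to0$ and $|A_j|\le C\Gamma_j$. By \eqref{eq:blockcov} and \eqref{eq:tau},
\[
\Var\Big(b^{-1/2}\sum_jA_j\Big)\le\frac3b\sum_j\E A_j^2+C\eps_2(\ell)\to0 .
\]
Put $L_j=g(\sigma_jS_j)-\E g(\sigma_jS_j)$. In view of Proposition \ref{prop:lin}, it remains to show that $b^{-1/2}\sum_jL_j$ converges to $\mathcal N(0,\kappa^2\psi^2/4)$. The $L_j^2$ are uniformly integrable, $|L_j|\le C\Gamma_j$, and
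\[
\frac1b\sum_j\E L_j^2\to\int_0^1\Var g(\kappa\sigma(x)Z)\,dx=\frac{\kappa^2\psi^2}4 .
\]
Let $\mathcal F_j$ be generated by the first $j$ blocks. We claim that, uniformly in $j$,
\begin{equation}\label{eq:cond}
\|\E(L_j\mid\mathcal F_{j-1})\|_2\to0,\qquad\|\E(L_j^2\mid\mathcal F_{j-1})-\E L_j^2\|_1\to0 .
\end{equation}
To see this, delete the first $\lfloor\sqrt\ell\rfloor$ summands of $S_j$ in the definition of $L_j$, and clip the result at $\pm K$. This changes $L_j$ in $L^2$ by at most $C\ell^{-1/4}+\|L_j\1_{\{|L_j|>K\}}\|_2$. For the new bounded variable and its square, the conditional and unconditional expectations differ in $L^1$ by at most $C_K\alpha(\lfloor\sqrt\ell\rfloor)$, and so their difference tends to zero in $L^2$ as well. Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{eq:cond}.

Fix $y\in\mathbb R$ and let $\Phi_j=\exp(\mathrm iy\,b^{-1/2}\sum_{k\le j}L_k)$, with $\Phi_0=1$. By uniform integrability, uniformly in $j$,
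\[
\E\Phi_j-\E\Phi_{j-1}=\frac{\mathrm iy}{\sqrt b}\,\E(\Phi_{j-1}L_j)-\frac{y^2}{2b}\,\E(\Phi_{j-1}L_j^2)+o(1/b).
\]
We have $\E(\Phi_{j-1}L_j)=\sum_{d=1}^{j-1}\E\big((\Phi_{j-d}-\Phi_{j-d-1})L_j\big)$ and $|\Phi_k-\Phi_{k-1}|\le|yL_k|/\sqrt b$. The term $d=1$ is $o(b^{-1/2})$ by \eqref{eq:cond}. The others add up to $O(b^{-1/2}\eps_2(\ell))$ by \eqref{eq:blockcov} and \eqref{eq:tau}. With the second part of \eqref{eq:cond}, we get
\[
\E\Phi_j=\Big(1-\frac{y^2\E L_j^2}{2b}\Big)\E\Phi_{j-1}+o(1/b)
\]
uniformly in $j$. Iteration gives $\E\Phi_b\to\exp(-y^2\kappa^2\psi^2/8)$.
\end{proof}

\subsection{The two comparison lemmas}

\begin{proof}[Proof of Lemma \ref{lem:gini}]
Since $\|g_{F_0}''\|_\infty\le2K$, the linear term in \eqref{eq:energy} is at most $4K\zeta(F,F_0)$ in modulus. Let $\Delta=F-F_0$ and $I(x)=\int_{-\infty}^x\Delta$. Two integrations by parts give $\int f\,d(F-F_0)=\int f''I\,dx$, so $\zeta(F,F_0)=\int|I|$. It suffices to prove that $\int\Delta^2\le64K\int|I|$. Up to the constant, this can also be deduced from Rio's comparison of Wasserstein and Zolotarev distances \cite{Rio09}; we give a direct argument.

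Fix $y>0$, and put $h=y/(2K)$ and $E_y=\{16K|I|\ge y^2\}$. The function $\Delta(x)+Kx$ is non-decreasing. Hence $\Delta(x)>y$ implies $\Delta>y/2$ on $[x,x+h]$, and $\Delta(x)<-y$ implies $\Delta<-y/2$ on $[x-h,x]$. On such an interval, $I$ is monotone with $|I'|>y/2$, so the part outside $E_y$ has length at most $y/(4K)=h/2$. Thus $\Leb(E_y\cap[x-h,x+h])\ge h/2$ whenever $|\Delta(x)|>y$. Integrating over these $x$ gives
\[
\Leb\{\Delta^2>y^2\}\le4\Leb\{16K|I|\ge y^2\},
\]
and integrating with respect to $y^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:even}]
By scaling, let $v=1$. The function $f(x)=\E|x+G|$ is even, and its derivatives of orders $3$ to $6$ are bounded. Replace the $\xi_k$ one at a time by independent normal variables with the same mean and variance. By Taylor's formula, the $k$-th replacement changes $\E f(\sum_j\xi_j)$ by
\[
-\tfrac16\,\E\xi_k^3\;\E f'''(M_k)+O(\E\xi_k^4),
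\]
where $M_k$ is the sum of the other current summands. If all of these were normal, $\E f'''(M_k)$ would vanish, because $f'''$ is odd. A second round of replacements, applied to $f'''$, therefore gives $|\E f'''(M_k)|\le C\sum_j\E|\xi_j|^3$. Finally, $(\sum_k\E|\xi_k|^3)^2\le\sum_k\E\xi_k^4$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{One step of the Lindeberg method}

Fix $C_0\ge1$ and $k\ge1$. For $0\le i<k$, let $V_i$ be a centred function of $Y_{k-i}$ with $Q_{V_i}\le C_0Q$, and let $V_i=0$ for $i\ge k$. Put $T_j=\sum_{i\ge j}V_i$. The constants in this subsection depend only on $C_0$ and on $\int NQ^2$.

If $f''$ is bounded, then
\begin{equation}\label{eq:basic}
|\E f(T_j)-\E f(T_{j+1})|\le C\|f''\|_\infty .
\end{equation}
This follows from Taylor's formula, from $\E(V_jf'(T_{j+1}))=\sum_{i>j}\Cov(V_j,f'(T_i)-f'(T_{i+1}))$, and from \eqref{eq:rio}. We need two higher order versions.

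\begin{lemma}\label{lem:step}
Let $\nu\in\{2,4\}$ and $h\ge2$, and write $e_t=\eps_t(h^2)$. There are numbers $c_2,\dots,c_\nu$ with $|c_r|\le Ch^{r-2}e_{r-2}$ such that
\[
\Big|\E f(T_0)-\E f(T_1)-\sum_{r=2}^\nu c_r\,\E f^{(r)}(T_1)\Big|\le Ce_{\nu-1}
\]
for all $f\in C^{\nu+1}$ that satisfy $\|f^{(r)}\|_\infty\le h^{2-r}$ for $2\le r\le\nu+1$.
\end{lemma}

\begin{proof}
We have $N(1/4)=1$ and $Q(1/4)\le2$, so $u_0=\inf\{u:R(u)\le h\}$ is at most $1/4$. Put $L=N(u_0)$ and $M=Q(u_0)$, taking right limits if $u_0=0$. Then $LM\le h$, $\alpha(L)\le u_0$, and $R>h$ on $(0,u_0)$. Let $\bar N=\min(N,L)$ and $\bar Q=\min(Q,M)$. Since $\bar N\bar Q\le\min(R,h)$, we have for all $t\ge0$
\begin{equation}\label{eq:trunc}
e_*:=\int_0^{u_0}NQ^2\le e_t,\qquad\int_0^1\bar N^{t+1}\bar Q^{t+2}\le h^te_t .
\end{equation}
Moreover, $LM^2u_0\le e_*$ and $\int_0^{u_0}Q\le e_*/h$.

\emph{Step 1: truncation.} For $i\le\nu L$, let $V_i^>$ be $V_i$ minus its clipping at $\pm C_0M$, and let $\bar V_i=V_i-(V_i^>-\E V_i^>)$. For larger $i$, let $\bar V_i=V_i$. Define $\bar T_j$ accordingly. For $i\le\nu L$ we have $Q_{V_i^>}\le C_0Q\1_{(0,u_0)}$ and $Q_{\bar V_i}\le C\bar Q$. In particular,
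\[
\E|T_1-\bar T_1|\le CLe_*/h\le Ce_*/M .
\]
By Taylor's formula, the telescoping used for \eqref{eq:basic}, and \eqref{eq:rio},
\begin{align*}
|\E f(T_1+V_0)-\E f(T_1+\bar V_0)|
&\le|\Cov(V_0^>,f'(T_1))|+\E\big(|V_0-\bar V_0|(|V_0|+|\bar V_0|)\big)\\
&\le C\sum_{i\ge0}\int_0^{\min(\alpha(i),u_0)}Q^2=Ce_* .
\end{align*}
The map $x\mapsto f(x+\bar V_0)-f(x)$ has Lipschitz constant at most $CM$, so replacing $T_1$ by $\bar T_1$ in it costs at most $Ce_*$. If $|c_r|\le Ch^{r-2}$, the same replacement in $c_r\E f^{(r)}(T_1)$ also costs at most $Ce_*$. It therefore suffices to prove the lemma for $(\bar V_i)$. From now on we assume that $Q_{V_i}\le C\bar Q$ for $i\le\nu L$.

\emph{Step 2: expansion.} For $0\le r\le\nu$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f^{(r)}(T_j)-f^{(r)}(T_{j+1})=\sum_{d=1}^{\nu-r}\frac{V_j^d}{d!}f^{(r+d)}(T_{j+1})+\varrho_{r,j},\qquad
|\varrho_{r,j}|\le h^{1-\nu}|V_j|^{\nu+1-r}.
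\end{equation}
We organise the repeated use of this formula by means of centred moments, as in \cite{SS}. Define recursively
\[
P(A_1)=A_1,\qquad P(A_1,\dots,A_q)=\big(P(A_1,\dots,A_{q-1})-\E P(A_1,\dots,A_{q-1})\big)A_q .
\]
A \emph{chain} is a sequence $\chi=((i_1,d_1),\dots,(i_q,d_q))$ of pairs of integers with $i_1=0$, gaps $0<i_{t+1}-i_t<L$, exponents $d_t\ge1$, and degree $|\chi|=\sum d_t\le\nu$. Put
\[
i(\chi)=i_q,\qquad P_\chi=P(V_{i_1}^{d_1},\dots,V_{i_q}^{d_q}),\qquad K_\chi=\E P_\chi,\qquad
J_\chi=\E\big(P_\chi f^{(|\chi|)}(T_{i(\chi)+1})\big).
\]
By \eqref{eq:taylor}, $\E f(T_0)-\E f(T_1)=\sum_{d=1}^\nu J_{((0,d))}/d!+\E\varrho_{0,0}$. Let $r=|\chi|$ and $i=i(\chi)$. Telescoping from $T_{i+1}$ to $T_{i+L}$ and using \eqref{eq:taylor} again, we find
\[
J_\chi=K_\chi\E f^{(r)}(T_{i+1})+\Cov\big(P_\chi,f^{(r)}(T_{i+L})\big)
+\sum_{j=i+1}^{i+L-1}\Big(\sum_{d=1}^{\nu-r}\frac{J_{(\chi,(j,d))}}{d!}+\Cov(P_\chi,\varrho_{r,j})\Big).
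\]
The recursion ends at degree $\nu$. With $a_\chi=1/(d_1!\cdots d_q!)\le1$, it yields
\begin{align}
\E f(T_0)-\E f(T_1)={}&\sum_\chi a_\chi K_\chi\,\E f^{(|\chi|)}(T_{i(\chi)+1})
+\sum_\chi a_\chi\Cov\big(P_\chi,f^{(|\chi|)}(T_{i(\chi)+L})\big)\nonumber\\
&+\E\varrho_{0,0}+\sum_\chi a_\chi\sum_{j=i(\chi)+1}^{i(\chi)+L-1}\Cov(P_\chi,\varrho_{|\chi|,j}).\label{eq:expansion}
\end{align}
All indices $i_t$ and $j$ that occur here are at most $\nu L$.

\emph{Step 3: the error terms.} The only chain of degree one has $K_\chi=0$. Its term in the second sum of \eqref{eq:expansion} is bounded by $C\sum_{j\ge L}\int_0^{\alpha(j)}Q^2\le Ce_*$, by telescoping and \eqref{eq:rio}. There are $O(L^{r-1})$ chains of degree $r\ge2$, and $|P_\chi|\le CM^r$ for each. Their contribution to the second sum is at most
\[
CL^{r-1}M^rh^{2-r}\alpha(L)\le CLM^2u_0\le Ce_* .
\]

For the other terms we use the following bound. Let $q\le5$ and $Q_{A_t}\le C\bar Q^{d_t}$ for $t\le q$. Suppose that, for some $t<q$, the vectors $(A_1,\dots,A_t)$ and $(A_{t+1},\dots,A_q)$ are separated in time by a gap $g$. Then
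\begin{equation}\label{eq:centred}
|\E P(A_1,\dots,A_q)|\le C\int_0^{\alpha(g)}\bar Q^{\,d_1+\dots+d_q}.
\end{equation}
Indeed, by induction, $\E P(A_1,\dots,A_q)$ is the sum of $(-1)^{\#\mathcal I-1}\prod_{I\in\mathcal I}\E\prod_{j\in I}A_j$ over all partitions $\mathcal I$ of $\{1,\dots,q\}$ into intervals. Pair the partitions that differ only by a cut between $t$ and $t+1$. Each pair gives, up to sign, a covariance across the gap multiplied by moments. By \eqref{eq:rio} and the product rule of Appendix \ref{app:aux}, the covariance is at most $C\int_0^{\alpha(g)}\bar Q^{d}$ and each moment is at most $C\int_0^1\bar Q^{d'}$, where $d$ and $d'$ are the corresponding total exponents. Since $\bar Q$ is non-increasing, Chebyshev's integral inequality gives $\int_0^v\bar Q^d\int_0^1\bar Q^{d'}\le\int_0^v\bar Q^{d+d'}$. This proves \eqref{eq:centred}. For $q=1$, the bound holds with $g=0$.

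We always apply \eqref{eq:centred} at the largest gap, and we use
\[
\sum_{0\le g<L}(g+1)^{t-1}\1_{\{u<\alpha(g)\}}\le\bar N(u)^t\qquad(t\ge1).
\]
Note that $\Cov(P_\chi,\varrho_{r,j})=\E P(V_{i_1}^{d_1},\dots,V_{i_q}^{d_q},\varrho_{r,j})$, where $\varrho_{r,j}$ is a function of $Y_1,\dots,Y_{k-j}$. There are $O(g^{\nu-1})$ pairs $(\chi,j)$ for which the largest gap in $i_1,\dots,i_q,j$ equals $g$. By \eqref{eq:trunc}, the second line of \eqref{eq:expansion} is therefore at most
\[
Ch^{1-\nu}\int_0^1\bar N^\nu\bar Q^{\nu+1}\le Ce_{\nu-1}.
\]
Likewise, there are $O((g+1)^{r-2})$ chains of degree $r\ge2$ with largest gap $g$, and they satisfy $i(\chi)\le3g$. Hence, for $t=0,1,2$,
\begin{equation}\label{eq:K}
\sum_{|\chi|=r}i(\chi)^t|K_\chi|\le C\int_0^1\bar N^{r+t-1}\bar Q^r\le Ch^{r+t-2}e_{r+t-2}.
\end{equation}

\emph{Step 4: the main terms.} It remains to replace $T_{i+1}$, where $i=i(\chi)$, by $T_1$ in the first sum of \eqref{eq:expansion}. The resulting coefficients $\sum_{|\chi|=r}a_\chi K_\chi$ do not depend on $f$, and they have the required size by \eqref{eq:K}. For $r=\nu$ we have
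\begin{equation}\label{eq:shift}
|\E f^{(\nu)}(T_{i+1})-\E f^{(\nu)}(T_1)|\le Ci\,h^{1-\nu},
\end{equation}
so the total error is at most $Ce_{\nu-1}$ by \eqref{eq:K}. This proves the lemma for $\nu=2$.

Let $\nu=4$. For $r=3$, \eqref{eq:basic} gives $|\E f'''(T_{i+1})-\E f'''(T_1)|\le Ci\,h^{-3}$. The total error is at most $Ce_2/h\le Ce_3$, by \eqref{eq:K} and \eqref{eq:eps}. For $r=2$, apply the case $\nu=2$ to the function $h^2f''$ and the sequence $V_j,V_{j+1},\dots$. There are numbers $c^{(j)}=O(1)$, independent of $f$, with
\[
\E f''(T_j)-\E f''(T_{j+1})=c^{(j)}\E f^{(4)}(T_{j+1})+O(h^{-2}e_1).
\]
Summing over $j\le i$ and using \eqref{eq:shift}, we get
\[
\E f''(T_{i+1})=\E f''(T_1)-\Big(\sum_{j=1}^ic^{(j)}\Big)\E f^{(4)}(T_1)+O(i\,h^{-2}e_1+i^2h^{-3}).
\]
Multiply by $a_\chi K_\chi$ and sum over $|\chi|=2$. By \eqref{eq:K} and \eqref{eq:eps}, the middle term changes $c_4$ by at most $Che_1\le Ch^2e_2$, and the total error is at most $C(e_1^2+e_2)/h\le Ce_3$.
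\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

For $1\le k\le m$, put $x_k=4(m-k+1)$. Let $c_{2,k},c_{3,k},c_{4,k}$ be the coefficients of Lemma \ref{lem:step} for $\nu=4$, $h=\sqrt{x_k}$ and $V_i=w(k-i)Y_{k-i}$. Then $T_0=\Sigma_k$ and $T_1=\Sigma_{k-1}$.

\emph{Construction.} Put $v_k=w(k)^2\kappa^2/2$. Let $\xi_k$ be the centred variable whose two values are the roots of $z^2=(6c_{3,k}/v_k)z+v_k$. Then $\E\xi_k^2=v_k$, $\E\xi_k^3=6c_{3,k}$, and
\[
|\xi_k|\le C(1+|c_{3,k}|)\le C\sqrt{x_k}\,\eps_1(x_k).
\]
Let $G_k\sim\mathcal N(0,v_k)$ and $G_0\sim\mathcal N(0,1)$. Take all these variables independent of each other and of $(Y_i)$. Put $\eta_k=G_k+\xi_k$ and $H_m=\eta_1+\dots+\eta_m$. By \eqref{eq:eps},
\[
\E\xi_k^4+\E\eta_k^4\le Cx_k\eps_2(x_k),\qquad\E|\eta_k|^5\le Cx_k^{3/2}\eps_3(x_k).
\]
Since $x\eps_2(x)$ is non-decreasing and $\eps_2$ is non-increasing, we have $x_k\eps_2(x_k)\le4m\eps_2(m)$. This gives the bound on $\sum_k\E\xi_k^4$.

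Lemma \ref{lem:step} with $f(x)=x^2/2$ shows that $2c_{2,k}=\E\Sigma_k^2-\E\Sigma_{k-1}^2+O(\eps_3(x_k))$. Let $k'\in\{1,\dots,\ell\}$ be the position of $k$ within its block. As $w(k-i)=w(k)$ for $0\le i<k'$, inequality \eqref{eq:rio} gives
\[
\big|\E\Sigma_k^2-\E\Sigma_{k-1}^2-\E\eta_k^2\big|\le C\sum_{i\ge k'}|\Cov(Y_1,Y_{1+i})|\le C\int_0^1NQ^2\1_{\{N>k'\}}\le C\eps_3(k').
\]

\emph{Telescoping.} For a test function $f$, let $f_k(x)=\E f(x+G_0+\eta_{k+1}+\dots+\eta_m)$. Then
\[
\E f(\Sigma_m+G_0)-\E f(H_m+G_0)=\sum_{k=1}^m\delta_k,\qquad\delta_k=\E f_k(\Sigma_k)-\E f_k(\Sigma_{k-1}+\eta_k).
\]
Suppose that $\|f_k^{(r)}\|_\infty\le\lambda_kx_k^{1-r/2}$ for $2\le r\le5$. Expand the first term of $\delta_k$ by Lemma \ref{lem:step} and the second by Taylor's formula. The terms of order three cancel, and we are left with
\begin{equation}\label{eq:delta}
|\delta_k|\le C\lambda_k\big(\eps_3(x_k)+\eps_3(k')\big)+Cx_k\eps_2(x_k)\,\big|\E f_k^{(4)}(\Sigma_{k-1})\big| .
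\end{equation}
The definition of $f_k$ contains a convolution with a normal law of variance at least $cx_k$. This provides the bounds on its derivatives in both cases below.

\emph{Proof of (i).} For $f(x)=|x|$ we can take $\lambda_k=Cx_k^{-1/2}$, so that
\[
|\delta_k|\le Cx_k^{-1/2}\big(\eps_2(x_k)+\eps_2(k')\big).
\]
We have $x_k\ge\ell-k'+1$, and both $j^{-1/2}$ and $\eps_2(j)$ are non-increasing. By the rearrangement inequality, the sum of $x_k^{-1/2}\eps_2(k')$ over one block is at most $\sum_{j\le\ell}j^{-1/2}\eps_2(j)$. Thus $\sum_k|\delta_k|\le C\sqrt m\,\eps_1(m)$ by \eqref{eq:sums}. Removing $G_0$ costs at most $2\le2\sqrt m\,\eps_1(m)$.

\emph{Proof of (ii).} Now $k'=k$. Let $\|f''\|_\infty\le1$. Then $\|f_k^{(r)}\|_\infty\le Cx_k^{1-r/2}$ for $2\le r\le6$, so we can take $\lambda_k=C$. Inserting the bound $C/x_k$ for the fourth derivative in \eqref{eq:delta} would lose a logarithm, so we argue recursively.

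For $j\le m$, let $H_j$ be the variable constructed for length $j$ in place of $m$, with $H_0=0$. Put $z_m=\max_{j\le m}\zeta(\Sigma_j,H_j)$, which is finite. The normal components of $H_{k-1}$ and of $G_0+\eta_{k+1}+\dots+\eta_m$ have total variance at least $cm$. Hence $|\E f_k^{(4)}(H_{k-1})|\le C/m$, and
\[
\big|\E f_k^{(4)}(\Sigma_{k-1})\big|\le C\min\Big(\frac1{x_k},\frac1m+\frac{z_m}{x_k^2}\Big)\le\frac Cm+\frac{C\sqrt{z_m}}{x_k^{3/2}} .
\]
Write $y_m=m\eps_2(m)\ge1$. Removing $G_0$ costs at most $1$. By \eqref{eq:delta}, \eqref{eq:sums} and \eqref{eq:eps},
\[
\zeta(\Sigma_m,H_m)\le Cy_m+C\sqrt{z_m}\,\sqrt m\,\eps_1(m)\le Cy_m+C\sqrt{z_my_m}.
\]
This holds for every $m$ with the same constant, and the right-hand side is non-decreasing in $m$. Hence $z_m\le Cy_m+C\sqrt{z_my_m}$, which implies $z_m\le Cy_m$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Take a Poisson process of points $(t,u)\in\mathbb Z\times(0,1)$ with intensity $\Pi$, the product of counting measure and $du/N_0(u)$. Attach independent standard normal marks $Z_{t,u}$ to its points, and define the shot noise process
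\[
Y_i=\sum_{(t,u)}Q_0(u)Z_{t,u}\,\1_{\{t\le i<t+N_0(u)\}} .
\]
It is strictly stationary, and it is i.i.d.\ if $N_0\equiv1$. The variable $Y_1$ is compound Poisson with rate one and jumps distributed as $Q_0(V)Z$, where $V$ is uniform and independent of $Z$. It is therefore centred, and it has $p$ moments if $Q_0\in L^p$. The covariance at lag $k$ is $\int Q_0^2(N_0-|k|)_+/N_0$, so $\kappa^2=\int N_0Q_0^2$. The assertions are invariant under scaling, so we need not normalise the variance.

The past $(Y_i)_{i\le0}$ depends only on the points with $t\le0$. The future $(Y_i)_{i\ge k}$ coincides with a function of the points with $t\ge1$, unless some point has $t\le0$ and $t+N_0(u)>k$. The probability of this event is at most $\int(N_0-k)_+/N_0\le\Leb\{N_0>k\}$, which therefore bounds $\alpha(k)$.

Let $n(t,u)$ be the number of $i\in\{1,\dots,\ell\}$ with $t\le i<t+N_0(u)$. Given the points, $S$ is centred normal with variance $\kappa^2\Lambda$, where
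\[
\Lambda=\sum_{(t,u)}x(t,u),\qquad x(t,u)=\frac{Q_0^2(u)\,n(t,u)^2}{\kappa^2\ell}.
\]
Let $A$ be the average of two independent copies of $\Lambda$. Then $\E|S-S'|=(2\kappa/\sqrt\pi)\,\E\sqrt A$. Since $\sum_tn(t,u)=\ell N_0(u)$ and $n(t,u)\le\min(N_0(u),\ell)$,
\begin{equation}\label{eq:low1}
1-\E\Lambda\ge\kappa^{-2}\int_0^1Q_0^2\big(N_0-\min(N_0,\ell)\big)\ge c\int_{\{N_0\ge2\ell\}}N_0Q_0^2 .
\end{equation}
If $N_0(u)<2\ell$ and $1\le t\le\lceil\ell/2\rceil$, then $n(t,u)\ge N_0(u)/4$. Hence
\begin{equation}\label{eq:low2}
\int\min(x,x^2)\,d\Pi\ge c\int_{\{N_0<2\ell\}}\frac\ell{N_0}\min\Big(\frac{N_0^2Q_0^2}\ell,\frac{N_0^4Q_0^4}{\ell^2}\Big)
=c\int_{\{N_0<2\ell\}}N_0Q_0^2\min\Big(1,\frac{N_0^2Q_0^2}\ell\Big).
\end{equation}
The Laplace transform of $A$ is $\E e^{-yA}=e^{-y+\varphi(y)}$, where
\[
\varphi(y)=y(1-\E\Lambda)+2\int\Big(e^{-yx/2}-1+\frac{yx}2\Big)d\Pi\ge0 .
\]
From $\sqrt A=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-yA})y^{-3/2}\,dy$ we obtain
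\[
1-\E\sqrt A=\frac1{2\sqrt\pi}\int_0^\infty e^{-y}\big(e^{\varphi(y)}-1\big)y^{-3/2}\,dy
\ge c\inf_{1\le y\le2}\varphi(y)\ge c\Big(1-\E\Lambda+\int\min(x,x^2)\,d\Pi\Big).
\]
The theorem follows from \eqref{eq:low1} and \eqref{eq:low2}. \qed

\subsection{Estimation of the nuisance parameters}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Write $\eps=\eps_2(\ell)$ and $A_i=\min(Y_i^2,\ell)$. Then
\[
\E(Y_i^2-A_i)\le\int_0^1Q^2\1_{\{Q^2>\ell\}}\le\eps,\qquad\int_0^1N\min(Q^2,\ell)^2\le\ell\eps .
\]
We have $\hat\sigma_j^2=\ell^{-1}\sum_{i\in B_j}\sigma^2(i/n)Y_i^2-W_j^2/\ell$. Decompose $\hat\sigma_j^2-\sigma_j^2=a_j+r_j$, where
\[
a_j=\frac1\ell\sum_{i\in B_j}\sigma^2(i/n)(A_i-\E A_i).
\]
Since $1/\ell\le\eps$, we have $\E|r_j|\le C(\eps+\omega_j)$. By \eqref{eq:var}, $\E a_j^2\le C\eps$, and for bounded non-random weights $c_j$,
\[
\E\Big|\frac1b\sum_jc_ja_j\Big|\le C\sqrt{\eps/b}\le C(\eps+1/b).
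\]
If $x$ is bounded away from zero and $x+a+r\ge0$, then
\[
\Big|\sqrt{x+a+r}-\sqrt x-\frac a{2\sqrt x}\Big|\le C\min\big(|a+r|,(a+r)^2\big)+C|r|\le C(a^2+|r|).
\]
Apply this to $\hat\sigma_j$ and to $(\hat\sigma_j^2+\hat\sigma_k^2)^{1/2}$, and average. The linear terms have the form $b^{-1}\sum_jc_ja_j$. Together with \eqref{eq:riemann}, this proves \eqref{eq:est1}.

Next, $(\hat\sigma_j-\sigma_j)^2\le|a_j|+|r_j|$, so that
\begin{equation}\label{eq:l2}
\frac1b\sum_j(\hat\sigma_j-\sigma_j)^2\to0\quad\text{in probability.}
\end{equation}
The standard deviation is a seminorm, and so $|\Psi(x)-\Psi(y)|^2\le Cb^{-1}\sum_j(x_j-y_j)^2$. The same argument and \eqref{eq:riemann} give $\Psi(\sigma_1,\dots,\sigma_b)\to\psi$. Hence $\hat\psi\to\psi$ in probability.

We turn to \eqref{eq:est2}. A tilde marks the quantities defined with block length $\tl$. Let $M_j=\sum_tw_t\tilde S_{j+t}$. By \eqref{eq:riemann} and \eqref{eq:WS}, $\hat\kappa_w$ differs in $L^1$ by $O(1/\tb)$ from
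\[
\sqrt{\frac\pi2}\,\frac1{\tb}\sum_{j=0}^{\tb-D}\tilde\sigma_{j+1}|M_j| .
\]
We have $Q_{M_j}(u)\le DQ_{\tilde\Gamma_1}(u/D)$. Thus \eqref{eq:rio} gives $|\Cov(|M_j|,|M_{j+d}|)|\le C\tilde\tau_{d+1-D}$ for $d>D$. By \eqref{eq:tau}, the variance of the displayed expression is $O(1/\tb)$. Its mean is $\sqrt{\pi/2}\,\E|M_0|\int\sigma+O(1/\tb)$. It remains to show that
\[
\E|M_0|=\kappa\sqrt{2/\pi}+O(\eps_{t(w)}(\tl)).
\]
For a contrast without zero entries, this follows from Proposition \ref{prop:approx}(i) and Lemma \ref{lem:even}. For the gapped contrast, the identity $|x-y|=\int(\1_{\{x\le z\}}-\1_{\{y\le z\}})^2\,dz$ gives
\[
\sqrt2\,\E|M_0|=\E|\tilde S_1-\tilde S_3|=\G(\tilde S_1)-2\int\Cov(\1_{\{\tilde S_1\le z\}},\1_{\{\tilde S_3\le z\}})\,dz .
\]
The integral is $O(\eps_2(\tl))$ by \eqref{eq:blockcov} and \eqref{eq:tau}. Finally, $\G(\tilde S_1)=2\kappa/\sqrt\pi+O(\eps_2(\tl))$ by \eqref{eq:GS} with $\sigma\equiv1$.
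\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}

For large $n$ we have $\eps_2(\ell)\le\eps_{t(w)}(\tl)$, and $b/\tb\to0$. Under $\mathbb H$, Theorem \ref{thm:bias} therefore gives \eqref{eq:clt}. Proposition \ref{prop:est} gives $\hat\theta-\theta=o_\Pb(b^{-1/2})$, $\hat\kappa-\kappa=o_\Pb(b^{-1/2})$ and $\hat\psi\to\psi$ in probability. The first assertion follows from Slutsky's lemma.

Now let $\mu$ be c\`adl\`ag and not constant on $[0,1)$. Then $\mu$ is bounded and Riemann integrable. Since $\|W_j\|_2\le C$, we have
\[
U(n)\to\int_0^1\!\!\int_0^1|\mu(x)-\mu(y)|\,dx\,dy>0\quad\text{in }L^1 .
\]
Adding $\mu$ to the data changes $\hat\sigma_j$ by at most the oscillation of $\mu$ on the $j$-th block. Hence \eqref{eq:l2} still holds, and $\bar\sigma$, $\hat\theta$ and $\hat\psi$ have the same positive limits in probability as under $\mathbb H$. Moreover, $\E\hat\kappa_w\le C\tl^{1/2}$. Since $\ell/\tl\to\infty$, we get $\sqrt\ell\,U(n)/\hat\kappa\to\infty$, and thus $\mathcal T_n\to\infty$, in probability. \qed

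\section{Auxiliary results from the literature}\label{app:aux}

\begin{theorem}[Rio \cite{Rio93}, Theorem 1.1]
Let $A$ and $A'$ be square integrable and measurable with respect to two $\sigma$-fields whose strong mixing coefficient is at most $\alpha\le1$. Then
\begin{equation}\label{eq:rio}
|\Cov(A,A')|\le4\int_0^\alpha Q_A(u)Q_{A'}(u)\,du .
\end{equation}
\end{theorem}

\begin{theorem}[Doukhan, Massart and Rio \cite{DMR94}]\label{thm:dmr}
If a strictly stationary, centred sequence satisfies \eqref{eq:A}, then $\ell^{-1/2}(Y_1+\dots+Y_\ell)$ converges in distribution to $\mathcal N(0,\kappa^2)$, and its variance converges to $\kappa^2$.
\end{theorem}

We also use elementary properties of quantile functions. The union bound gives
\[
Q_{A_1\cdots A_q}(u)\le\prod_tQ_{A_t}(u/q),\qquad Q_{A_1+\dots+A_q}(u)\le\sum_tQ_{A_t}(u/q).
\]
The map $A\mapsto\int_0^vQ_A=\inf_{x\ge0}\{vx+\E(|A|-x)_+\}$ is subadditive, and $\E|AA'|\le\int_0^1Q_AQ_{A'}$.

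\end{document}
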